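\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\title{Heisenberg Idempotents on Affine Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\renewcommand{\k}{\mathtt{k}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Perv}{\operatorname{Perv}}
\newcommand{\sF}{\mathsf{F}}
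\newcommand{\sR}{\mathsf{R}}

\begin{document}
\maketitle

\section{Introduction}
Fix an algebraically closed field $\k$ of characteristic $p>0$ and a prime $l\neq p$. Let $G$ be any smooth affine group scheme over $\k$, connected or not. We write $H$ for its unipotent radical and $\pi:G\to\Gamma=G/H$ for the quotient map, so that $\Gamma^0$ is reductive. Put $\Pi=G/G^0=\Gamma/\Gamma^0$, and let $G_\gamma$ and $\Gamma_\gamma$ be the components indexed by $\gamma\in\Pi$. For a variety $X$ we put $\D(X)=D^b_c(X,\Ql)$, and $\D_G(X)$ is the corresponding category for the quotient stack. Groups act on themselves by conjugation, $*$ is convolution with compact supports, and Tate twists are omitted.

\subsection{Heisenberg Idempotents}
Let $N\subset H$ be a closed connected subgroup, normal in $G$, such that $V=H/N$ is commutative. Let $\L$ be a $G$-equivariant multiplicative local system on $N$. For $h\in H$ define $c_h:H\to N$ by $c_h(x)=xhx^{-1}h^{-1}$. The local system $c_h^*\L$ is multiplicative and depends only on $hN$. We call $(N,\L)$ a \emph{Heisenberg pair} if the group
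$$K=\{hN\in V \mid c_h^*\L\text{ is trivial}\}$$
is finite, that is, if the map from $V$ to its Serre dual defined in \cite{B} is an isogeny. We fix such a pair and put $d=\dim N$. The complex $e=\L[2d]$, extended by zero, is a closed idempotent in $\D_G(G)$, called a \emph{Heisenberg idempotent}.

When $G^0$ is unipotent, Deshpande \cite{De1} proved that the Hecke subcategory $e\D_G(G)$ is the bounded derived category of a modular category. For $G=H$ this is the pointed category $\M(K,\theta)$ of a non-degenerate quadratic form $\theta$ on $K$. He later treated the case where $G^0$ is solvable (\cite[Thm.~2.26, Prop.~8.10]{De2}, \cite{De3}). For general $G$ he proposed in \cite[\S9]{De2} to view $e\D_G(G)$ as a twisted version of $\D_\Gamma(\Gamma)$. Here we determine $e\D_G(G)$ for every $G$, and we deduce Drinfeld's conjecture on minimal idempotents for all affine groups.

\subsection{Main Results}
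If $\C$ is semisimple with finitely many simple objects, $\C\boxtimes\D$ denotes the direct sum of copies of $\D$ indexed by these objects.

\begin{thm}\label{Main1}
There is a faithfully graded braided $\Pi$-crossed fusion category $\C=\bigoplus_{\gamma\in\Pi}\C_\gamma$, with $\C_1\cong\M(K,\theta)$, whose objects are shifted perverse sheaves on $G$ and for which the formula $\Phi(X\boxtimes A)=X\otimes\pi^*A$ has the following properties.
\begin{itemize}
\item[(i)] It defines a monoidal equivalence $\bigoplus_\gamma\C_\gamma\boxtimes\D(\Gamma_\gamma)\to e\D_H(G)$, and $\Phi[-d]$ is exact for the perverse $t$-structures.
\item[(ii)] It defines a braided $\Pi$-crossed equivalence $\bigoplus_\gamma\C_\gamma\boxtimes\D_{\Gamma^0}(\Gamma_\gamma)\to e\D_{G^0}(G)$, and hence a braided equivalence, compatible with the twists,
$$\Big(\bigoplus_{\gamma\in\Pi}\C_\gamma\boxtimes\D_{\Gamma^0}(\Gamma_\gamma)\Big)^{\Pi}\cong e\D_G(G).$$
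\end{itemize}
The equivariantization $\C^\Pi$ is modular. In particular, if $G$ is connected, then
$$e\D_G(G)\cong\M(K,\theta)\boxtimes\D_\Gamma(\Gamma).$$
\end{thm}

\noindent Thus for connected $G$ there is no twisting at all. We do not assume that $\pi$ splits, and $p=2$ is allowed. If $\Gamma^0$ is trivial, each $\Gamma_\gamma$ is a point and we recover the theorems of \cite{De1}, which are an input to our proof. We prove Theorem \ref{Main1} in \S\ref{hecke}. The main step is to construct the unit object of $\C$.

\begin{thm}\label{Main2}
Define $\rho:G^0\times G^0\to\Gamma^0\times G^0$ by $\rho(g,g')=(\pi(g),gg')$. There is an object $\W\in e\D_H(G^0)$ such that
$$\W|_H\cong e,\qquad \rho_!(\W\boxtimes\W)\cong\Ql\boxtimes\W,\qquad {}^g\W\cong\W\ \text{ for all }g\in G(\k),$$
where ${}^g\W$ is the conjugate of $\W$ by $g$.
\end{thm}

\noindent We call $\W$ the \emph{Weil sheaf}. For the symplectic group acting on the usual Heisenberg group in odd characteristic, such a sheaf is due to Deligne and to Gurevich and Hadani \cite{GH}; see \cite{GeL} for a related construction in characteristic two. As in \cite{GH}, we first construct it over an open subset. In \S\ref{borel} we work over a Borel subgroup, using the averaging method of \cite{B,BD}. Two opposite Borel subgroups give a sheaf over the big cell. In \S\ref{rankone} we show that the obstruction to extending it across a Bruhat divisor is at worst a quadratic Kummer sheaf, which a canonical twist removes. Multiplicativity then follows because flag varieties are simply connected (\S\ref{weil}).

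An \emph{idempotent} is an object $f$ with $f*f\cong f$. A nonzero idempotent $f\in\D_G(G)$ is \emph{minimal} if $0$ and $f$ are the only idempotents in $f\D_G(G)$.

\begin{thm}\label{Main3}
Every Heisenberg idempotent on an affine algebraic group is minimal.
\end{thm}

\noindent This is Conjecture 2.24 of \cite{De2}, where it is proved for $G^0$ solvable. Theorem \ref{Main1} reduces it to the minimality of the unit object on a connected reductive group, which we prove in \S\ref{reductive}.

Following \cite[Defn.~2.16]{De2}, let $N\subset G$ now be any connected unipotent subgroup with a multiplicative local system $\L$, and let $G'$ be the normalizer of $(N,\L)$. The pair is \emph{admissible} if it is a Heisenberg pair for $G'$ and if, for every $g\notin G'$, the restrictions of $\L$ and ${}^g\L$ to $(N\cap{}^gN)^0$ are not isomorphic. Let $e_\L\in\D_{G'}(G')$ be its Heisenberg idempotent, and let $f_\L\in\D_G(G)$ be obtained from $e_\L$ by induction with compact supports.

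\begin{thm}[Drinfeld's conjecture]\label{Main4}
Let $G$ be any affine algebraic group over $\k$.
\begin{itemize}
\item[(i)] For every admissible pair, $f_\L$ is a locally closed minimal idempotent, and induction is a braided equivalence $e_\L\D_{G'}(G')\to f_\L\D_G(G)$.
\item[(ii)] Every minimal idempotent in $\D_G(G)$ is isomorphic to some $f_\L$.
\end{itemize}
Hence Theorem \ref{Main1}, applied to $G'$, describes the Hecke subcategory of every minimal idempotent.
\end{thm}

\noindent This is Conjecture 2.22 of \cite{De2}. It was known for unipotent groups \cite{BD} and for $G^0$ solvable \cite{De2}, and its reduction to Theorem \ref{Main3} is due to Deshpande. We do not study the relation with characters of finite groups that is conjectured in \cite{De3}.

\section{The categories $\D_e(s)$}
All our derived categories have finite-dimensional Hom spaces and split idempotent endomorphisms, so the Krull--Schmidt theorem holds in them.

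\subsection{Finite subgroups of $\Gamma$}
For $g\in\Gamma(\k)$, let $\M_g$ be the category of objects of $e\D_H(G)$ that are supported on $\pi^{-1}(g)$ and lie in $\Perv[d]$. Choose a finite subgroup $\Delta\subset\Gamma(\k)$ that meets every component; one exists by \cite[Thm.~1.1]{Br}. The neutral component of $G_\Delta=\pi^{-1}(\Delta)$ is $H$, so the following result applies.

\begin{thm}[{\cite[\S\S1.2, 4.3, 6]{De1}}]\label{known}
The category $\M_\Delta=\bigoplus_{g\in\Delta}\M_g$ is a fusion category under convolution, every $\M_g$ is nonzero, and $e\D_H(G_\Delta)\cong D^b(\M_\Delta)$. The twist is a ribbon structure on its $\Delta$-equivariantization. The category $\M_1$ is the modular category $\M(K,\theta)$. Its simple objects $e^k$, $k\in K$, are translates of $e$ supported on the cosets $k$, and $e^k*e^{k'}\cong e^{kk'}$.
\end{thm}

\subsection{Convolution in families}
For a morphism of varieties $s:S\to\Gamma$, put $G_s=S\times_\Gamma G$. Let $\D_e(s)\subset\D(G_s)$ consist of the complexes $M$ that are equivariant under conjugation by $H$ and satisfy $e*M\cong M$. As in \cite[\S3.5]{De1}, these are the complexes that are quasi-equivariant for the connected unipotent group $H\ltimes N$. They form a full triangulated subcategory, stable under direct summands, perverse truncation, and tensoring with pullbacks from $S$.

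For complexes $M$ on $G_s$ and $L$ on $G_{s'}$, let $M\cdot L$ be the direct image with compact supports of $M\boxtimes_SL$ under the multiplication $G_s\times_SG_{s'}\to G_{ss'}$. This product is associative, is $\D(S)$-bilinear, and commutes with base change. It maps $\D_e(s)\times\D_e(s')$ to $\D_e(ss')$, and on these categories $e\boxtimes\Ql$ is a unit.

If $M$ is a complex on $\pi^{-1}(Y)$ and $s$ maps $S$ to $Y\subset\Gamma$, we write $M(s)$ for the pullback to $G_s$. Formulas with variables are always meant in families. For example, the second condition in Theorem \ref{Main2} reads $\W(x)\cdot\W(y)\cong\W(xy)$, where $x,y$ are the projections of $\Gamma^0\times\Gamma^0$.

\begin{lem}\label{conj}
Let $M\in\D_e(s)$ and $L\in\D_e(s')$, and let $z:S\to G$ lift $s$. Then $M\cdot L\cong{}^zL\cdot M$.
\end{lem}
\begin{proof}
The isomorphism $(hz,y)\mapsto(hzyz^{-1}h^{-1},hz)$, where $h\in H$, commutes with multiplication. Since ${}^zL$ is $H$-equivariant, it pulls ${}^zL\boxtimes_SM$ back to $M\boxtimes_SL$.
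\end{proof}

\begin{lem}\label{constant}
Let $g\in\Delta$, and let $g_S:S\to\Gamma$ be the constant map. The external product is an equivalence $\M_g\boxtimes\D(S)\to\D_e(g_S)$.
\end{lem}
\begin{proof}
The functor is fully faithful by Theorem \ref{known} and the K\"unneth formula. Its essential image is therefore closed under summands. Suppose first that $g=1$. Looking at fibres, we see that every object is supported on the union of the $k\times S$, $k\in K$. On $k\times S$, quasi-equivariance under $N$ forces it to be of the form $e^k\boxtimes A$.

For general $g$, choose a simple $X\in\M_g$ with dual $X^\vee$. Since $e$ is a summand of $X*X^\vee$, any $M\in\D_e(g_S)$ is a summand of $X\cdot(X^\vee\cdot M)$. This object lies in the essential image, by the case $g=1$.
\end{proof}

\subsection{Invertible objects}
Let $S$ be smooth and connected. Let $\P(S)$ be the group of pairs consisting of a map $s:S\to\Gamma$ and the isomorphism class of an object of $\D_e(s)$ that has a two-sided inverse in $\D_e(s^{-1})$. Let $\P_1(S)$ be the kernel of $\P(S)\to\Gamma(S)$.

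\begin{lem}\label{pic}
\begin{itemize}
\item[(a)] The group $\P_1(S)$ is central. It consists of the objects $e^k\boxtimes\E[n]$ with $k\in K$, $n\in\mathbb Z$ and $\E$ a local system of rank one.
\item[(b)] If $S'\subset S$ is dense and open, then $\P(S)\to\P(S')$ is injective. If the complement has codimension at least two, then $\P_1(S)\to\P_1(S')$ is bijective.
\item[(c)] Let $S=\bigcup S_i$ be a finite cover by nonempty open sets. If elements $X_i\in\P(S_i)$ agree on a dense open set, then they are the restrictions of an element of $\P(S)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Centrality is Lemma \ref{conj} with $z=1$. If $\bigoplus_k e^k\boxtimes A_k$ is invertible, then $\bigoplus_k A_k$ is $\otimes$-invertible in $\D(S)$, so it is a shifted local system of rank one.

(b) This follows from (a), the surjectivity of $\pi_1(S')\to\pi_1(S)$, and purity of the branch locus.

(c) By induction we may assume that there are two open sets. By (b), $X_1$ and $X_2$ have isomorphic restrictions $X_{12}$ to the intersection. The cone $X$ of $j_{12!}X_{12}\to j_{1!}X_1\oplus j_{2!}X_2$ restricts to $X_i$ on $S_i$. Glue the inverses in the same way to get $X'$. Then $X\cdot X'$ and $X'\cdot X$ are locally isomorphic to the unit, so they have the form $e\boxtimes\E$ with $\E$ of rank one. Hence $X$ is invertible.
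\end{proof}

We identify a rank one local system $\E$ with $e\boxtimes\E$. By (a), an element of $\P_1(S)$ that is trivial at one point is of this form. A \emph{lift} over a smooth connected subvariety $Y\subset\Gamma$ is an element $X\in\P(Y)$ lying over the inclusion. If $Y$ is a subgroup, the lift is \emph{multiplicative} when $X(x)X(y)=X(xy)$.

\begin{lem}\label{contract}
Suppose that an action of $\Gm$ on a smooth variety $Z$ extends to $a:\mathbb A^1\times Z\to Z$. Then every equivariant local system $\E$ on $Z$ is isomorphic to $a(0,\cdot)^*\E$.
\end{lem}
\begin{proof}
The isomorphism $a^*\E\cong\Ql\boxtimes\E$ on $\Gm\times Z$ extends to the normal variety $\mathbb A^1\times Z$. Restrict it to $0\times Z$.
\end{proof}

\section{The Weil sheaf}
Fix a maximal torus $T\subset G$, and identify it with its image in $\Gamma$. Call a cocharacter $\lambda$ of $T$ \emph{generic} if it is orthogonal to no nonzero weight of $T$ on $\operatorname{Lie}G$. Let $T'\subset T$ be the dense open set on which no such weight takes the value $1$.

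\subsection{Borel subgroups}\label{borel}
Let $\lambda$ be generic, and let $J$ be one of $G^0,H,N,V,\Gamma^0$. Let $J_\pm$ be the subgroups that $\lambda^{\pm1}$ contracts to $1$, and let $J_0$ be the fixed subgroup of $T$. By \cite[\S2.1]{CGP}, these groups are smooth and connected and are preserved by the quotient maps, and $J=J_-\times J_0\times J_+$ as varieties when $J$ is unipotent. The group $B_\lambda=T\Gamma^0_+$ is a Borel subgroup of $\Gamma^0$. Since $K$ is finite and $T$-stable, we have $K\subset V_0$.

\begin{prop}\label{propborel}
There are multiplicative lifts $\W_\lambda$ over $B_\lambda$ such that:
\begin{itemize}
\item[(a)] ${}^n\W_\lambda=\W_{n\lambda}$ for $n\in N_G(T)$;
\item[(b)] $\W_\lambda(b)\in{}^p\D^{\geq-d}$ for every $b\in B_\lambda(\k)$;
\item[(c)] the restriction of $\W_\lambda$ to $T'\subset G$ is a shift of $\Ql$.
\end{itemize}
\end{prop}
\begin{proof}
Put
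$$P=TG^0_+,\qquad Q=NP,\qquad N'=NH_+,\qquad H'=NH_0H_+.$$
Then $\pi(Q)=B_\lambda$, $Q\cap H=N'$ and $H/H'\cong V_-$. The group $N'$ is normal in $H$, and $H'$ normalizes $Q$.

The local system $\L\boxtimes\Ql$ on $N\rtimes P$ is multiplicative. The kernel of $N\rtimes P\to Q$ is a copy of the connected group $N_+$, on which $\L$ is trivial by Lemma \ref{contract}. So $\L\boxtimes\Ql$ descends to a multiplicative local system $\L_Q$ on $Q$. It is equivariant under $N'$ by multiplicativity and under $H_0$ by construction, and hence under $H'$. Let $Y$ be the extension by zero of $\L_Q[2\dim N']$ to $\pi^{-1}(B_\lambda)$. Put $\L'=\L_Q|_{N'}$ and $e'=\L'[2\dim N']$. Then
$$Y(1)=e',\qquad e\cdot Y\cong Y,\qquad Y(x)\cdot Y(y)\cong Y(xy).$$

For an $H'$-equivariant complex $M$ on $G_s$, let $\widetilde M$ be the induced complex on $H\times^{H'}G_s$. Let $\av(M)$ be its direct image with compact supports under conjugation. By the projection formula, $\av$ commutes with multiplication by $H$-equivariant complexes on either side. We define $\W_\lambda=\av(Y)$. It lies in $\D_e$ and satisfies (a).

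We claim that
\begin{equation}\label{mackey}
e'\cdot\av(Y)\cong Y.
\end{equation}
It is enough to show that $e'\cdot{}^hY=0$ for $h\in H\setminus H'$. This holds if ${}^h\L'\not\cong\L'$, since then $e'*{}^he'=0$. We may assume that $h\in H_-\setminus N$. The pullback of $\L$ to $H_-\times H_-H_0$ by the commutator map is trivial, by Lemma \ref{contract} applied to $\lambda^{-1}$. So $c_h^*\L$ is trivial on $H_-H_0$. It is not trivial on $H$, because $hN\notin K$. Hence it is nontrivial on $H_+$. As the ratio of ${}^h\L'$ and $\L'$ is $(c_h^*\L)^{\pm1}|_{N'}$, this proves (\ref{mackey}).

Next we compute $\av(e')$, which is supported on $N'$. For $x\in N'\setminus N$, its stalk is a shift of $H_c^*(H,(c_x^*\L)^{\pm1})$. This vanishes, since $K\cap V_+$ is trivial and so $c_x^*\L$ is a nontrivial multiplicative local system. On $N$ we are integrating $\Ql\boxtimes\L[2\dim N']$ over $V_-$. Thus $\av(e')\cong e[2\dim V_+-2\dim V_-]$. Restricting (\ref{mackey}) to the fibre over $1$ shows that the shift is zero. So $\W_\lambda(1)\cong e$ and $\dim V_+=\dim V_-$. Using (\ref{mackey}) again, we get
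$$\W_\lambda(x)\cdot\W_\lambda(y)\cong\av\big(Y(x)\cdot e'\cdot\W_\lambda(y)\big)\cong\av\big(Y(x)\cdot Y(y)\big)\cong\W_\lambda(xy).$$
Hence $\W_\lambda$ is invertible and multiplicative.

The complex $\W_\lambda(b)$ is the direct image with compact supports of a local system shifted by $2\dim N'$, on a smooth affine variety of dimension $\dim V_-+\dim N'$. That complex lies in perverse degree $\dim V_--\dim N'=-d$. So (b) follows from Artin's theorem \cite[\S4.1]{BBD}.

Finally, let $t\in T'$ and $h\in H$ satisfy $h^{-1}th\in Q$. Then $t^{-1}h^{-1}th\in N'$, so the $V_-$-component of $h$ is fixed by $t$. The fixed subgroup of $t$ in $V_-$ is connected and has zero Lie algebra. Hence $h\in H'$, and $\W_\lambda|_{T'}\cong Y|_{T'}$. This gives (c).
\end{proof}

\begin{lem}\label{indep}
The restriction of the lift $\W_\lambda$ to $T\subset\Gamma$ does not depend on $\lambda$. The same holds for its restriction to a root subgroup $U_\alpha\subset B_\lambda$.
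\end{lem}
\begin{proof}
Two such restrictions agree at $1$, so their ratio is a rank one local system. On $T$ the ratio is trivial over $T'$ by Proposition \ref{propborel}(c), and hence trivial. Both lifts over $U_\alpha$ then transform in the same way under conjugation by the common lift over $T$. So their ratio is $T$-equivariant, and it is trivial by Lemma \ref{contract}.
\end{proof}

We denote these lifts over $T$ and over the $U_\alpha$ by the single letter $\V$. They are compatible with conjugation by $N_G(T)$, and $\V(t)\V(u)\V(t)^{-1}=\V(tut^{-1})$ for $(t,u)\in T\times U_\alpha$.

\subsection{A computation in rank one}\label{rankone}
Let $\alpha$ be a root of $\Gamma^0$, and choose a corresponding homomorphism $\varphi:SL_2\to\Gamma^0$. Put
$$u(x)=\varphi\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad v(x)=\varphi\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad n_\alpha=\varphi\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
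For $x\in\Gm$ we have $u(x)n_\alpha=v(1/x)\,\alpha^\vee(x)\,u(-1/x)$. So the element
$$\omega_\alpha(x)=\V(u(x))^{-1}\,\V(v(1/x))\,\V(\alpha^\vee(x))\,\V(u(-1/x))\in\P(\Gm)$$
lies over the constant map $n_\alpha$. Hence $\omega_\alpha(x)=\E_\alpha(x)\,\omega_\alpha(1)$ for a rank one local system $\E_\alpha$ on $\Gm$. Another choice of $\varphi$ is conjugate to this one under $T$ and gives the same $\E_\alpha$. It follows that $\E_{n\alpha}\cong\E_\alpha$ for $n\in N_G(T)$.

\begin{lem}\label{quadratic}
Either $\E_\alpha$ is trivial, or $p\neq2$, $\alpha\in2X^*(T)$, and $\E_\alpha$ is the Kummer sheaf $\sigma$ of order two.
\end{lem}
\begin{proof}
We compute in $\P(T)$, with $y=\alpha(t)$. Conjugating the factors of $\omega_\alpha(1)$ one at a time gives
$$\V(t)\,\omega_\alpha(1)\,\V(t)^{-1}=\V(u(y))^{-1}\V(v(1/y))\V(u(-y))=\omega_\alpha(y)\,\V(\alpha^\vee(y))^{-1}.$$
On the other hand, $n_\alpha$ lifts to $N_G(T)$, so Lemma \ref{conj} gives $\V(t)\omega_\alpha(1)=\omega_\alpha(1)\V(s_\alpha t)$. Since $s_\alpha t=t\,\alpha^\vee(y)^{-1}$, the left side above is also $\omega_\alpha(1)\V(\alpha^\vee(y))^{-1}$. Thus $\alpha^*\E_\alpha$ is trivial.

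Pulling back by $\alpha^\vee$, we see that $\E_\alpha$ is trivialized by $x\mapsto x^2$. So it is trivial, or $p\neq 2$ and it is $\sigma$. In the second case the triviality of $\alpha^*\sigma$ means that $\alpha\in2X^*(T)$.
\end{proof}

Let $\Sigma$ be the set of roots with $\E_\alpha$ nontrivial. It is stable under $N_G(T)$, so $\Sigma=-\Sigma$. Define a multiplicative local system on $T$ by
$$\kappa=\bigotimes_{\{\pm\alpha\}\subset\Sigma}(\alpha/2)^*\sigma.$$
The choice of signs does not matter because $\sigma$ has order two. Hence $\kappa$ is invariant under $N_G(T)$. If $\beta$ is simple for some positive system, then $s_\beta$ permutes the positive roots in $\Sigma\setminus\{\beta\}$, so their sum is orthogonal to $\beta^\vee$. Therefore
\begin{equation}\label{kappa}
(\beta^\vee)^*\kappa\cong\E_\beta.
\end{equation}

\subsection{Proof of Theorem \ref{Main2}}\label{weil}
Fix a generic $\lambda$, and write $B^\pm=B_{\lambda^{\pm1}}=TU^\pm$. Pull $\kappa$ back along $B^\pm\to T$, and put $\W^\pm=\kappa\cdot\W_{\lambda^{\pm1}}$. These are multiplicative lifts that agree on $T$. Define a lift over the big cell $\Omega=U^-B^+$ by $\W(rb)=\W^-(r)\W^+(b)$.

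We first extend it to $n_\beta\Omega$ for each simple root $\beta$. Let $U'\subset U^-$ be the product of the negative root subgroups other than $U_{-\beta}$. With $u,v$ as in \S\ref{rankone} for $\beta$, the map $(r,x,b)\mapsto r\,u(x)\,n_\beta\,b$ identifies $U'\times\mathbb A^1\times B^+$ with $n_\beta\Omega$. For $x\neq0$ this point lies in $\Omega$, and
\begin{align*}
\W\big(r\,u(x)\,n_\beta\,b\big)&=\W^-(r)\,\V(v(1/x))\,\kappa(\beta^\vee(x))\,\V(\beta^\vee(x))\,\V(u(-1/x))\,\W^+(b)\\
&=\kappa(\beta^\vee(x))\,\E_\beta(x)\;\W^-(r)\,\V(u(x))\,\omega_\beta(1)\,\W^+(b).
\end{align*}
The first two factors cancel, by (\ref{kappa}) and Lemma \ref{quadratic}. The remaining product is defined for all $x\in\mathbb A^1$. By Lemma \ref{pic}(c), $\W$ extends to $\Omega'=\Omega\cup\bigcup_\beta n_\beta\Omega$. The complement of $\Omega'$ in $\Gamma^0$ has codimension at least two.

Every $g\in\Gamma^0(\k)$ is a product of two points of $\Omega$, so it has a lift. By translation there is then a lift over $g\Omega$. Its ratio with $\W$ lies in $\P_1(\Omega'\cap g\Omega)$ and extends to $g\Omega$ by Lemma \ref{pic}(b). So $\W$ extends to each $g\Omega$, and by Lemma \ref{pic}(c) to $\Gamma^0$. Clearly $\W(1)=e$.

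The identity $\W(b^-xb^+)=\W^-(b^-)\W(x)\W^+(b^+)$ holds on $B^-\times\Omega\times B^+$, and hence on $B^-\times\Gamma^0\times B^+$. Consider
$$c(x,y)=\W(x)\W(y)\W(xy)^{-1}\in\P_1(\Gamma^0\times\Gamma^0).$$
It is trivial at $(1,1)$, so it is a rank one local system. It is central, so $c(b^-x,yb^+)=c(x,y)$. As $B^\pm$ are connected, $c$ descends to $(B^-\backslash\Gamma^0)\times(\Gamma^0/B^+)$. This variety is smooth, projective and rational, and hence simply connected. So $c$ is trivial and $\W$ is multiplicative.

For $g\in G^0(\k)$, Lemma \ref{conj} and multiplicativity give ${}^g\W\cong\W$. For $n\in N_G(T)$, the lift ${}^n\W$ is multiplicative. Like $\W$, it restricts to $\kappa\V$ on $T$ and to $\V$ on each root subgroup. So the two lifts agree on $\Omega$, and hence everywhere. Since $G=G^0N_G(T)$, the theorem is proved.\qed

\section{The category $e\D_G(G)$}\label{hecke}
\subsection{Exactness}
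\begin{prop}\label{exact}
For $s:S\to\Gamma^0$ and $s':S\to\Gamma$, the equivalence $\D_e(s')\to\D_e(ss')$ given by $M\mapsto\W(s)\cdot M$ is exact for the perverse $t$-structures.
\end{prop}
\begin{proof}
Suppose first that $S$ is a point. We use the argument of \cite[\S5.1]{De1}. Let $L\in{}^p\D^{\geq i}$ and $M\in{}^p\D^{\geq j}$ be objects of $e\D_H(G)$. Then $L\boxtimes M$ descends to the affine variety $G\times^NG$, and its direct image with compact supports there lies in ${}^p\D^{\geq i+j+d}$. By Artin's theorem, so does $L*M$.

Every $g\in\Gamma^0(\k)$ is a product of points of $B^+$ and $B^-$. By Proposition \ref{propborel}(b), convolution with $\W(g)$ is therefore left exact. So is its inverse, which is convolution with $\W(g^{-1})$. Hence both are exact.

For general $S$ and $x\in S(\k)$, let $m(x)$ be the top perverse degree of the restriction of $M$ to the fibre over $x$. By the definition of ${}^p\D^{\leq0}$ in terms of supports, $m$ is constructible, and the top perverse degree of $M$ is $\max_n\,(n+\dim m^{-1}(n))$. Our functor does not change $m$. So it and its inverse are right exact, and hence exact.
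\end{proof}

\subsection{The fusion category $\C$}\label{fusion}
\begin{defn}
Let $\C_\gamma\subset e\D_H(G_\gamma)$ be the full subcategory of objects $X$ such that $X(ax)\cong\W(a)\cdot X(x)$ over $\Gamma^0\times\Gamma_\gamma$ and $X(g)\in\M_g$ for all $g\in\Gamma_\gamma(\k)$. Put $\C=\bigoplus_\gamma\C_\gamma$.
\end{defn}

\begin{prop}\label{family}
For $g\in\Delta\cap\Gamma_\gamma$, restriction is an equivalence $\C_\gamma\to\M_g$. For every $s:S\to\Gamma_\gamma$, the functor
$$\Phi_s:\C_\gamma\boxtimes\D(S)\to\D_e(s),\qquad X\boxtimes A\mapsto X(s)\otimes A,$$
is an equivalence, and $\Phi_s[-d]$ is exact. In particular, $X\mapsto X(s)$ is fully faithful on $\C_\gamma$ if $S$ is connected and nonempty.
\end{prop}
\begin{proof}
By Lemma \ref{constant} and Proposition \ref{exact}, the composite
$$\M_g\boxtimes\D(S)\longrightarrow\D_e(g_S)\xrightarrow{\ \W(sg^{-1})\,\cdot\ }\D_e(s)$$
is an equivalence, and it is exact after a shift by $-d$. Take $S=\Gamma_\gamma$ and $A=\Ql$. We find that the functor sending $X_0\in\M_g$ to the object $X(x)=\W(xg^{-1})\cdot X_0$ is fully faithful. Its essential image is $\C_\gamma$, by multiplicativity of $\W$ and Proposition \ref{exact}. It is inverse to restriction, and it identifies the composite above with $\Phi_s$.
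\end{proof}

Let $X\in\C_\gamma$ and $g\in\Delta\cap\Gamma_\gamma$. Lemma \ref{conj} and the $G(\k)$-invariance of $\W$ give
\begin{equation}\label{commute}
X(g)\cdot\W(a)\cong\W(gag^{-1})\cdot X(g).
\end{equation}
Hence we also have $X(x)\cdot\W(a)\cong X(xa)$. For a variable $z\in G^0$ with image $a$, Lemma \ref{conj} now gives
$${}^z(X(x))\cong\W(a)\cdot X(x)\cdot\W(a)^{-1}\cong X(axa^{-1}).$$
Since $X$ is a shifted perverse sheaf and $G^0$ is connected, $X$ has a unique $G^0$-equivariant structure. Thus $\C$ is a full subcategory of $\D_{G^0}(G)$. It is stable under the action of $\Pi$, again by the invariance of $\W$.

Let $Y\in\C_{\gamma'}$ and $g'\in\Delta\cap\Gamma_{\gamma'}$. By (\ref{commute}), over $\Gamma_\gamma\times\Gamma_{\gamma'}$ we have
$$X(x)\cdot Y(y)\cong\W\big(xy(gg')^{-1}\big)\cdot\big(X(g)*Y(g')\big).$$
Here $X(g)*Y(g')\in\M_{gg'}$ by Theorem \ref{known}. So there is an object $X\odot Y\in\C_{\gamma\gamma'}$ with an isomorphism
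\begin{equation}\label{product}
X(x)\cdot Y(y)\cong(X\odot Y)(xy).
\end{equation}
By the last assertion of Proposition \ref{family}, this pair is unique up to unique isomorphism and is functorial in $X$ and $Y$. By the same assertion, the associativity constraint of the relative product over three components descends to one for $\odot$, and the pentagon identity descends from four components. So $\C$ is monoidal, with unit $\W$.

The crossed braiding of $\D_{G^0}(G)$ comes from the map $\xi(g_1,g_2)=(g_1g_2g_1^{-1},g_1)$ and the isomorphisms $M\boxtimes L\cong\xi^*({}^\gamma L\boxtimes M)$ given by equivariance, for $M$ supported on $G_\gamma$ (compare \cite[\S2.4]{De1}). Integrating only along the fibres over $\Gamma\times\Gamma$, we obtain
\begin{equation}\label{braid}
M(x)\cdot L(y)\cong({}^\gamma L)(xyx^{-1})\cdot M(x).
\end{equation}
For $M=X$ and $L=Y$, this descends through (\ref{product}) to an isomorphism $X\odot Y\cong{}^\gamma Y\odot X$. The axioms of a crossed braiding descend by faithfulness.

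The equivalences $\C_\gamma\cong\M_g$ for $g\in\Delta$ take $\odot$ to convolution. They allow us to lift duals, with their evaluation and coevaluation maps, from $\M_\Delta$ to $\C$. Hence $\C$ is a faithfully graded fusion category, and $\C_1\cong\M_1$ as braided categories. As $\M_1$ is non-degenerate, so is $\C^\Pi$, by \cite[Prop.~4.56(ii)]{DGNO}.

Objects of $\C^\Pi$ are $G$-equivariant, so they carry the twist of $\D_G(G)$. The two ribbon identities are equalities between morphisms of $\C$, so they can be checked on the fibres over points of $\Delta$. There they are components of the ribbon identities in Theorem \ref{known}. Thus $\C^\Pi$ is modular.

\subsection{Proof of Theorem \ref{Main1}}
Taking for $s$ the inclusion of $\Gamma_\gamma$ in Proposition \ref{family}, we get the equivalence and the exactness in (i).

For (ii), note that $\D_{\Gamma^0}(\Gamma_\gamma)\cong\D_{G^0}(\Gamma_\gamma)$, because $H$ is connected and unipotent and acts trivially on $\Gamma$. So $\Phi$ is defined on the equivariant categories. Its right adjoint is
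$$M\mapsto\bigoplus_X X\boxtimes\pi_*R\mathcal{H}om(X,M),$$
where $X$ runs over the simple objects of $\C$. Both functors commute with forgetting equivariance, and the forgetful functors are conservative. By (i), the unit and counit are therefore isomorphisms.

It remains to compare the monoidal structures. The convolution $M*L$ is the direct image with compact supports of $M(x)\cdot L(y)$ under $(\Gamma\times\Gamma)\times_\Gamma G\to G$. For $M=X\otimes\pi^*A$ and $L=Y\otimes\pi^*A'$, (\ref{product}) gives
$$M(x)\cdot L(y)\cong(X\odot Y)(xy)\otimes(A\boxtimes A').$$
This is also an isomorphism in the $G^0$-equivariant category, because (\ref{product}) is an isomorphism of shifted perverse sheaves. The projection formula and base change now give
$$\Phi(X\boxtimes A)*\Phi(Y\boxtimes A')\cong\Phi\big((X\odot Y)\boxtimes(A*A')\big).$$
The associativity constraint and crossed braiding of $*$ are the direct images of their relative versions, such as (\ref{braid}). On objects $X\otimes\pi^*A$, each relative version is a tensor product of two isomorphisms. The first is the one that defines the corresponding constraint of $\C$. The second is the one whose direct image defines the corresponding constraint on $\Gamma$. So $\Phi$ respects both constraints.

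By construction $\Phi$ commutes with the action of $\Pi$. As in \cite[\S3]{De3}, $e\D_G(G)$ is the $\Pi$-equivariantization of $e\D_{G^0}(G)$, and this gives the second equivalence in (ii). It preserves twists, since the twist commutes with $\otimes$ and with $\pi^*$. The assertions about $\C$ were proved in \S\ref{fusion}.\qed

\begin{rk}
If $X\in\C_\gamma$ is simple and $A$ is a simple perverse sheaf on $\Gamma_\gamma$, then $X\otimes\pi^*A[-d]$ is a simple perverse sheaf. Taking for $A$ Lusztig's character sheaves gives natural candidates for the character sheaves attached to $e$. They are perverse, as expected in \cite[\S9]{De2}.
\end{rk}

\section{Idempotents on reductive groups}\label{reductive}
In this section $\Gamma$ is connected, $\mu$ is its multiplication, and $B=TU$ is a Borel subgroup. We use two results about tori.
\begin{itemize}
\item[(T1)] If $M\in\D(T)$ and $M*\chi=0$ for all multiplicative local systems $\chi$, then $M=0$ (\cite[Prop.~3.4.5]{GL}; see \cite[Lem.~2.1]{De3}).
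\item[(T2)] The only idempotents in $\D(T)$ are $0$ and $\delta_1$ (\cite[\S7]{De2}).
\end{itemize}

\subsection{The two convolutions}
Put $M\circledast L=\mu_*(M\boxtimes L)$. Let $\chi$ be a multiplicative local system on $T$, and let $\chi_B$ be its pullback to $B$. Consider the complexes $X\in\D(\Gamma)$ whose pullback under the multiplication $\Gamma\times B\to\Gamma$ is isomorphic to $X\boxtimes\chi_B$. Let $\I_\chi$ be the triangulated subcategory that they generate. By base change, it is stable under both convolutions on the left. As usual for Hecke categories (compare \cite{BZN}), the completeness of the flag variety allows us to compare the two convolutions.

\begin{lem}\label{exchange}
For $M,L\in\D(\Gamma)$ and $X\in\I_\chi$ we have $M*(X\circledast L)\cong(M*X)\circledast L$.
\end{lem}
\begin{proof}
Factor $\mu$ as $\Gamma\times\Gamma\xrightarrow{q}\Gamma\times^B\Gamma\xrightarrow{\bar\mu}\Gamma$, where $\bar\mu$ is proper. Let $a$ be the left action of $\Gamma$ on $\Gamma\times^B\Gamma$. The square $a\circ(1\times q)=q\circ(\mu\times1)$ is cartesian, so it gives an exchange morphism
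$$a_!(1\times q)_*(M\boxtimes X\boxtimes L)\longrightarrow q_*(\mu\times1)_!(M\boxtimes X\boxtimes L).$$
Applying $\bar\mu_!=\bar\mu_*$ turns its source and target into the two objects in the lemma. So it is enough to prove that it is an isomorphism. It is a morphism of triangulated functors of $X$, so we may take $X$ to be one of the generators of $\I_\chi$.

The question is local on $B\backslash\Gamma$. We may thus replace the last factor $\Gamma$ by $B\times O$, with $O\subset B\backslash\Gamma$ open. Then $q(x,b,o)=(xb,o)$. Take $xb$ as a new coordinate in place of $x$. Now $q$ is $1\times\mathrm{pr}_O$, the map $a$ is $\mu\times1$, and our complex is $M\boxtimes X\boxtimes L'$ with $L'=\chi_B^{-1}\otimes L$. By the K\"unneth formulas, the exchange morphism identifies both sides with $(M*X)\boxtimes\mathrm{pr}_{O*}L'$.
\end{proof}

The next proof adapts the familiar argument that a dualizable closed idempotent is a direct summand of the unit.

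\begin{prop}\label{dichotomy}
If $f\in\D_\Gamma(\Gamma)$ is an idempotent, then $f*\chi_B$ is isomorphic to $0$ or to $\chi_B$.
\end{prop}
\begin{proof}
The functor $\sF=f*(\cdot)$ on $\D(\Gamma)$ has the right adjoint $\sR=f'\circledast(\cdot)$, where $f'$ is the Verdier dual of $f$ pulled back by inversion. We have $\sF^2\cong\sF$, and hence $\sR^2\cong\sR$. Since $f'$ is equivariant, $f'\circledast X\cong X\circledast f'$ for every $X$. Lemma \ref{exchange} therefore gives
\begin{equation}\label{FR}
\sF\sR X\cong\sR\sF X\qquad\text{for all }X\in\I_\chi.
\end{equation}

Take $X=\chi_B$, and complete the unit of the adjunction to a triangle in $\I_\chi$,
$$X\xrightarrow{\ \eta\ }\sR\sF X\longrightarrow C\longrightarrow X[1].$$
The morphism $\sR\sF\eta:\sR\sF X\to\sR\sF\sR\sF X$ is split injective. By (\ref{FR}) applied to $\sF X$, its target is isomorphic to $\sR^2\sF^2X\cong\sR\sF X$. So it is an isomorphism by Krull--Schmidt, and $\sR\sF C=0$.

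By (\ref{FR}) we get $\sF\sR C=0$. As $\sR C$ is a summand of $\sR\sF\sR C$, it follows that $\sR C=0$. Hence
$$\Hom(\sR\sF X,C)\cong\Hom(\sF\sR X,C)=\Hom(\sR X,\sR C)=0.$$
So the triangle splits, and $\sR\sF X$ is a summand of the indecomposable object $X$. If $\sR\sF X=0$, then $\sF X=0$, being a summand of $\sF\sR\sF X$. Otherwise $X\cong\sF\sR X$, and $\sF^2\cong\sF$ gives $\sF X\cong X$.
\end{proof}

\subsection{Minimality of the unit object}
\begin{thm}\label{unit}
The only idempotents in $\D_\Gamma(\Gamma)$ are $0$ and $\delta_1$.
\end{thm}
\begin{proof}
Let $f$ be an idempotent, and let $e_U=\Ql[2\dim U]$ be the dualizing complex of $U$. Then $M=f*e_U$ is an idempotent in $\D(\Gamma)$. For every $\chi$, the complex $M*\chi$ is a shift of $f*\chi_B$, so it is supported on $B$ by Proposition \ref{dichotomy}. Applying (T1) to each coset $xT$ with $x\notin B$, we see that $M$ is supported on $B$. The monoidal category $\D(B)*e_U$ is equivalent to $\D(T)$. By (T2), we conclude that $M=0$ or $M\cong e_U$. This also holds in $\D_B(\Gamma)$, because $e_U$ is a shifted perverse sheaf and $B$ is connected.

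We now average over $\Gamma/B$, as in the proof that the Harish-Chandra transform is conservative \cite{MV}. The average of $e_U$ is the Springer sheaf $\mathcal S$, which has $\delta_1$ as a direct summand \cite{BM}. By the projection formula, the average of $M$ is $f*\mathcal S$. So either $f*\mathcal S=0$, and then $f=0$, or $f*\mathcal S\cong\mathcal S$.

In the second case, write $\mathcal S=\bigoplus_i\mathcal S_i$ with $\mathcal S_i$ indecomposable. Each $f*\mathcal S_i$ is nonzero, since $\mathcal S_i$ is a summand of $\mathcal S_i*\mathcal S\cong f*\mathcal S_i*\mathcal S$. By Krull--Schmidt, the $f*\mathcal S_i$ are the $\mathcal S_i$ in some order. In particular $\delta_1\cong f*\mathcal S_i$ for some $i$. Then $f\cong f*f*\mathcal S_i\cong\delta_1$.
\end{proof}

\section{Minimality of $e$}
\subsection{Proof of Theorem \ref{Main3}}
We first show that $0$ and $e$ are the only idempotents in $e\D_{G^0}(G^0)$. By Theorem \ref{Main1}, an idempotent corresponds to an object $\bigoplus_{k\in K}e^k\boxtimes A_k$ of $\M(K,\theta)\boxtimes\D_{\Gamma^0}(\Gamma^0)$ with
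$$A_k\cong\bigoplus_{k'k''=k}A_{k'}*A_{k''}.$$
Then $\bigoplus_kA_k$ is an idempotent, so it is $0$ or $\delta_1$ by Theorem \ref{unit}. In the second case exactly one $A_k$ is nonzero. It equals $\delta_1$, and $k^2=k$. So our idempotent is $e$.

Now let $f\in e\D_G(G)$ be an idempotent, and write $f=\bigoplus_\gamma f_\gamma$ in $e\D_{G^0}(G)$. Below, powers are taken under convolution. The object $f_1^2$ is a summand of $f_1$, so $f_1^{n+1}$ is a summand of $f_1^n$ for every $n\geq 1$. By Krull--Schmidt this sequence stabilizes. Thus for large $n$ the object $f_1^n$ is an idempotent and a summand of $f_1$. By the previous paragraph it is $0$ or $e$.

Suppose that $f_1^n=0$, and put $r=|\Pi|$. Each $f_\gamma^{r}$ is a summand of $f_1$, so $f_\gamma^{nr}=0$. The object $f\cong f^{nr^2}$ is a direct sum of words in the $f_\gamma$, and in each word some letter $f_\gamma$ occurs at least $nr$ times. Using $f_\gamma*M\cong{}^\gamma M*f_\gamma$, we move these occurrences to the right end, beginning with the last one. The word then takes the form $M'*f_\gamma^{nr}=0$. Hence $f=0$.

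Suppose that $f_1^n\cong e$. Then $f\cong e\oplus M$ for some $M$, and
$$e\oplus M\cong f*f\cong e\oplus M\oplus M\oplus(M*M).$$
So $M=0$. An object of $\D_G(G)$ whose underlying complex is $e$ has the form $e\otimes\psi$ for a unique character $\psi$ of $\Pi$. Idempotency gives $\psi^2=\psi$. Hence $f\cong e$.\qed

\subsection{Proof of Theorem \ref{Main4}}
Deshpande proved that (i) and (ii) hold for all affine groups provided that Heisenberg idempotents are minimal on all affine groups \cite[Rk.~2.25, Thm.~2.29, Rk.~2.30]{De2}. He works with perfectizations, which changes neither the closed subgroups nor the categories of sheaves. The hypothesis is Theorem \ref{Main3}, so the theorem follows.\qed

\end{document}
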